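\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\dM}{\mathrm d}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Cohomologies of relative Rota-Baxter Lie algebras via graphs]{Cohomologies of relative Rota-Baxter Lie algebras via graphs and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we first show that the Jiang-Sheng complex of a relative Rota-Baxter Lie algebra, with arbitrary coefficients, is the cone of a map that restricts Chevalley-Eilenberg cochains to the graph of the operator. This gives a short proof, over any field, that its coboundary operator squares to zero. We then apply this description to recover the classifications of abelian extensions and of skeletal relative Rota-Baxter Lie 2-algebras. Finally, we treat Rota-Baxter Lie algebras by an extension of scalars.
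\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

Our aim is to derive the cohomology theory of relative Rota-Baxter Lie algebras, together with its applications, directly from the cohomology of Lie algebras.

Rota-Baxter operators originate in Baxter's work in probability \cite{Ba}. On Lie algebras they are tied to the classical Yang-Baxter equation \cite{STS}, which also led Kupershmidt to their relative version \cite{Ku}. Tang, Bai, Guo and Sheng attached a Chevalley-Eilenberg complex to a relative Rota-Baxter operator \cite{TBGS}. Lazarev, Sheng and Tang found a larger complex, which governs simultaneous deformations of the Lie algebra, the representation and the operator \cite{LST}. Jiang and Sheng then allowed arbitrary coefficients \cite{JS}. Their main theorem says that an explicit operator
\[
\cD_R(f,\theta)=(\delta f,\ \partial\theta+h_Tf)
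\]
squares to zero \cite[Theorem 3.2]{JS}. They also show that its second cohomology classifies abelian extensions \cite[Theorem 4.6]{JS}, and that its $3$-cocycles correspond to skeletal relative Rota-Baxter Lie 2-algebras \cite[Theorem 5.6]{JS}.

The difficulty in the main theorem is the compatibility of $h_T$ with $\delta$ and $\partial$. In \cite{JS} the theorem is reduced, through a semidirect product, to the case of adjoint coefficients. That case is established in \cite{LST}, in characteristic zero, by building an $L_\infty$-algebra from higher derived brackets \cite{Vo} and twisting it by a Maurer-Cartan element. For Rota-Baxter algebras of arbitrary weight, the corresponding complex was written as a mapping cone by Wang and Zhou in the associative case \cite{WZ} and by Das in the Lie case \cite{Das}. One must then show that a certain explicit map is a cochain map. Recently Chen, Wang and Zhou deduced this for Lie algebras from an $L_\infty$-algebra of operadic origin \cite{CWZ}, and Jiang verified the analogue for Lie groups by expanding both sides \cite{J}.

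We observe that no such verification is needed. Up to sign, $h_T$ restricts a cochain of the semidirect product Lie algebra to a subalgebra, and reduces its values modulo a submodule. A map of this kind commutes with the Chevalley-Eilenberg differential $\dM$ term by term. From this we prove all three theorems above in full. The only result that we quote is $\dM^2=0$.

The ingredients have precedents. The description of a relative Rota-Baxter operator by its graph is standard. In weight $1$, Jiang uses the invariance of the graph of the coefficient operator to integrate representations \cite[Section 2]{J}. For adjoint coefficients, our descriptions of $\partial$ and $\delta$ are essentially those of \cite{TBGS} and \cite{LST}. Cochains of a subalgebra with values in the quotient module come from Richardson's deformation theory \cite{Ri}; see also \cite{CSS}, and see \cite{FZ} for simultaneous deformations of an algebra and a subalgebra. What we add is the identification of $h_T$ with a restriction map, and the proofs that result from it.

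Section \ref{sec:rep} translates the definitions into statements about graphs. Section \ref{sec:coh} proves the main theorem. Sections \ref{sec:ext} and \ref{sec:two} deal with abelian extensions and with skeletal relative Rota-Baxter Lie 2-algebras. Section \ref{sec:RB} carries the argument over to Rota-Baxter Lie algebras. We work over an arbitrary field $\mathbf k$, vector spaces may be infinite-dimensional, and skew-symmetric means alternating.

\section{Representations of relative Rota-Baxter Lie algebras and their graphs}\label{sec:rep}

In this section, we recall the basic notions. We then show that their axioms say that one graph is a subalgebra and another graph is a submodule.

\begin{defi}
Let $\rho$ be a representation of a Lie algebra $\g$ on $V$, and let $T:V\to\g$ be linear. Put $[u,v]_T=\rho(Tu)v-\rho(Tv)u$. We call $(\g,V,T)$ a {\bf relative Rota-Baxter Lie algebra} if
\begin{equation}\label{eq:RB}
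[Tu,Tv]=T[u,v]_T,\qquad\forall u,v\in V.
\end{equation}
A {\bf homomorphism} to $(\g',V',T')$ is a Lie algebra homomorphism $\phi:\g\to\g'$ together with a linear map $\varphi:V\to V'$ such that $\varphi\rho(x)=\rho'(\phi x)\varphi$ and $T'\varphi=\phi T$.
\end{defi}

\begin{defi}[\cite{JS}]
A {\bf representation} of $(\g,V,T)$ on a linear map $\cT:W\to\h$ is given by representations $\rho_\h,\rho_W$ of $\g$ on $\h,W$ and a linear map $\mu:V\to\Hom(\h,W)$ such that, for $x\in\g$ and $u\in V$,
\begin{align}
\mu(\rho(x)u)&=\rho_W(x)\mu(u)-\mu(u)\rho_\h(x),\label{eq:rep1}\\
\rho_\h(Tu)\cT&=\cT\rho_W(Tu)+\cT\mu(u)\cT.\label{eq:rep2}
\end{align}
\end{defi}

Set $L=\g\oplus V$ and $M=\h\oplus W$. Give $\g,\h$ degree $0$ and $V,W$ degree $1$; this grading carries no sign rule. A multilinear map is {\bf homogeneous} if it sends arguments of degrees $k_1,\dots,k_n$ to degree $k_1+\dots+k_n$. In particular, it vanishes when two arguments have degree $1$. The homogeneous skew-symmetric brackets on $L$ and the homogeneous maps $L\otimes M\to M$ are exactly those of the form
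\begin{align*}
[x+u,y+v]&=[x,y]+\rho(x)v-\rho(y)u,\\
(x+u)\cdot(\alpha+\xi)&=\rho_\h(x)\alpha+\rho_W(x)\xi+\mu(u)\alpha,
\end{align*}
where $\alpha\in\h$, $\xi\in W$, and no axioms are yet imposed on the maps on the right. Given linear maps $T$ and $\cT$, define
\[
\gamma:V\to L,\quad\gamma u=Tu+u,\qquad\qquad q:M\to\h,\quad q(\alpha+\xi)=\alpha-\cT\xi.
\]
Thus $G=\gamma(V)$ is the graph of $T$, and $\ker q=\{\cT\xi+\xi\mid\xi\in W\}$ is the graph of $\cT$.

\begin{pro}\label{pro:graph}
\begin{enumerate}
\item[\rm(i)] $(\g,V,T)$ is a relative Rota-Baxter Lie algebra if and only if $L$ is a Lie algebra and $G$ is a subalgebra.
\item[\rm(ii)] In that case, $(\rho_\h,\rho_W,\mu)$ is a representation on $\cT$ if and only if $M$ is an $L$-module and $G\cdot\ker q\subset\ker q$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) The Jacobi identity on triples $(x,y,z)$ and $(x,y,u)$ says that $\g$ is a Lie algebra and $\rho$ is a representation. On other triples it holds for degree reasons. The element $[\gamma u,\gamma v]=[Tu,Tv]+[u,v]_T$ lies in $G$ exactly when \eqref{eq:RB} holds.

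(ii) The module identity on pairs $(x,y)$ says that $\rho_\h$ and $\rho_W$ are representations. On pairs $(x,u)$ it is \eqref{eq:rep1}, and on pairs $(u,v)$ it holds for degree reasons. Finally, \eqref{eq:rep2} is the vanishing of
\[
q\big(\gamma u\cdot(\cT\xi+\xi)\big)=\rho_\h(Tu)\cT\xi-\cT\rho_W(Tu)\xi-\cT\mu(u)\cT\xi.\qedhere
\]
\end{proof}

Under these conditions, $\gamma$ identifies $V_T=(V,[\cdot,\cdot]_T)$ with the Lie algebra $G$, and $q$ identifies the $G$-module $M/\ker q$ with $\h$. So $V_T$ is a Lie algebra with a representation $\sigma$ on $\h$, and
\begin{equation}\label{eq:key}
[\gamma u,\gamma v]=\gamma[u,v]_T,\qquad q(\gamma u\cdot m)=\sigma(u)q(m),\qquad\forall u,v\in V,\ m\in M.
\end{equation}
Taking $m\in\h$ gives $\sigma(u)=\rho_\h(Tu)-\cT\mu(u)$.

\section{Cohomology of relative Rota-Baxter Lie algebras by restriction}\label{sec:coh}

In this section, we write down the operator $\cD_R$ of \cite{JS} and prove that it squares to zero.

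Fix a relative Rota-Baxter Lie algebra and a representation as above. Put $\fC^0=0$ and
\[
\fC^n=\Big(\Hom(\wedge^n\g,\h)\oplus\Hom(\wedge^{n-1}\g\otimes V,W)\Big)\oplus\Hom(\wedge^{n-1}V,\h),\qquad n\ge1,
\]
where the last summand is replaced by $0$ for $n=1$. For $(f,\theta)\in\fC^n$ with $f=(f_\h,f_W)$, let $\cD_R(f,\theta)=(\delta f,\partial\theta+h_Tf)$. Here $(\delta f)_\h$ is the Chevalley-Eilenberg coboundary of $f_\h$, and
\begin{align*}
(\delta f)_W(x_1,\dots,x_n,v)={}&\sum_{i<j}(-1)^{i+j}f_W([x_i,x_j],x_1,\dots,\hat x_i,\dots,\hat x_j,\dots,x_n,v)\\
&+\sum_i(-1)^{i+1}\rho_W(x_i)f_W(x_1,\dots,\hat x_i,\dots,x_n,v)\\
&+(-1)^n\mu(v)f_\h(x_1,\dots,x_n)\\
&+\sum_i(-1)^if_W(x_1,\dots,\hat x_i,\dots,x_n,\rho(x_i)v),\\
\partial\theta(v_1,\dots,v_n)={}&\sum_i(-1)^{i+1}\big(\rho_\h(Tv_i)-\cT\mu(v_i)\big)\theta(v_1,\dots,\hat v_i,\dots,v_n)\\
&+\sum_{i<j}(-1)^{i+j}\theta([v_i,v_j]_T,v_1,\dots,\hat v_i,\dots,\hat v_j,\dots,v_n),\\
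h_Tf(v_1,\dots,v_n)={}&(-1)^nf_\h(Tv_1,\dots,Tv_n)\\
&+\sum_i(-1)^{i+1}\cT f_W(Tv_1,\dots,\widehat{Tv_i},\dots,Tv_n,v_i).
\end{align*}

Recall from \cite{CE} that, for any Lie algebra $L$ and any $L$-module $M$, the operator on the spaces $C^n(L,M)=\Hom(\wedge^nL,M)$ given by
\begin{equation}\label{eq:CE}
\begin{split}
\dM f(a_1,\dots,a_{n+1})={}&\sum_i(-1)^{i+1}a_i\cdot f(a_1,\dots,\hat a_i,\dots,a_{n+1})\\
&+\sum_{i<j}(-1)^{i+j}f([a_i,a_j],a_1,\dots,\hat a_i,\dots,\hat a_j,\dots,a_{n+1})
\end{split}
\end{equation}
satisfies $\dM^2=0$. In our situation, define the {\bf restriction map}
\[
\Phi:C^n(L,M)\to C^n(V_T,\h),\qquad\Phi f(v_1,\dots,v_n)=q\,f(\gamma v_1,\dots,\gamma v_n).
\]
Put $a_i=\gamma v_i$ in \eqref{eq:CE} and apply $q$. By \eqref{eq:key}, each term becomes the corresponding term of $\dM\Phi f$. Hence
\begin{equation}\label{eq:chain}
\Phi\dM=\dM\Phi.
\end{equation}

Since $\wedge^nL=\bigoplus_k\wedge^{n-k}\g\otimes\wedge^kV$, a pair $f=(f_\h,f_W)$ is the same thing as a homogeneous element of $C^n(L,M)$: it equals $f_\h$ on the summand $k=0$, equals $f_W$ on the summand $k=1$, and vanishes on the others. We make this identification from now on.

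\begin{thm}\label{thm:main}
For every $(f,\theta)\in\fC^n$,
\begin{equation}\label{eq:cone}
\cD_R(f,\theta)=\big(\dM f,\ \dM\theta+(-1)^n\Phi f\big).
\end{equation}
Consequently $\cD_R\circ\cD_R=0$.
\end{thm}

\begin{proof}
The formula for $\partial$ is \eqref{eq:CE} for $V_T$ and $\sigma$.

The bracket and the action are homogeneous, so $\dM f$ is homogeneous. On $\wedge^{n+1}\g$ it is the coboundary of $f_\h$. Now evaluate \eqref{eq:CE} at $(x_1,\dots,x_n,v)$. The brackets $[x_i,x_j]$, the actions of the $x_i$, the action of $v$ and the brackets $[x_i,v]$ give, in this order, the four lines defining $(\delta f)_W$. In the fourth line, moving $\rho(x_i)v$ to the last place changes the sign $(-1)^{i+n+1}$ to $(-1)^i$. Thus $\delta f=\dM f$.

In the expansion of $f(Tv_1+v_1,\dots,Tv_n+v_n)$, only terms with at most one argument in $V$ survive. Therefore
\[
\Phi f(v_1,\dots,v_n)=f_\h(Tv_1,\dots,Tv_n)-\sum_i(-1)^{n-i}\cT f_W(Tv_1,\dots,\widehat{Tv_i},\dots,Tv_n,v_i),
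\]
that is, $h_Tf=(-1)^n\Phi f$. This proves \eqref{eq:cone}. By \eqref{eq:chain},
\[
\cD_R^2(f,\theta)=\big(\dM^2f,\ \dM^2\theta+(-1)^n(\dM\Phi f-\Phi\dM f)\big)=0.\qedhere
\]
\end{proof}

We write $\cH^n$ for the cohomology groups of $(\fC^\bullet,\cD_R)$.

\begin{rmk}
The adjoint representation has $M=L$ and $\ker q=G$, and in this case Theorem \ref{thm:main} gives the complex of \cite{LST}. In general, \eqref{eq:cone} presents $\fC^\bullet$, up to shift and signs, as the cone of $\Phi$ on homogeneous $n$-cochains with $n\geq1$. The long exact sequence of \cite[Theorem 3.8]{JS} is the exact sequence of this cone.
\end{rmk}

\section{Classification of abelian extensions}\label{sec:ext}

In this section, we regard an abelian extension as an extension of the Lie algebra $L$ together with a subalgebra, and deduce its classification.

\begin{defi}
An {\bf abelian extension} of $(\g,V,T)$ by $\cT:W\to\h$ is a sequence of homomorphisms of relative Rota-Baxter Lie algebras
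\[
0\longrightarrow(\h,W,\cT)\longrightarrow(\hat\g,\hat V,\hat T)\longrightarrow(\g,V,T)\longrightarrow0,
\]
exact in both components, in which $\h$ is abelian and acts trivially on $W$. Two extensions are {\bf isomorphic} if some isomorphism of their middle terms induces the identity on both ends.
\end{defi}

Apply Proposition \ref{pro:graph}(i) to the middle term. We get a Lie algebra $E=\hat\g\oplus\hat V$, in which the graph $\hat G$ of $\hat T$ is a subalgebra. The space $M$ is an abelian ideal with $E/M=L$, so the bracket of $E$ induces a homogeneous action of $L$ on $M$. Moreover, $\hat G$ projects onto $G$, and $\hat G\cap M=\ker q$ is an ideal of $\hat G$. Hence $G\cdot\ker q\subset\ker q$. By Proposition \ref{pro:graph}(ii), the extension thus determines a representation of $(\g,V,T)$ on $\cT$, its {\bf induced representation}.

\begin{thm}\label{thm:ext}
Fix a representation of $(\g,V,T)$ on $\cT$. The isomorphism classes of abelian extensions that induce it are in bijection with $\cH^2$.
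\end{thm}

\begin{proof}
Choose linear splittings $\hat\g=\g\oplus\h$ and $\hat V=V\oplus W$. Then $E=L\oplus M$, and for a unique $(f,\chi)\in\fC^2$ we have
\begin{equation}\label{eq:E}
\begin{split}
[a+m,b+m']&=[a,b]+a\cdot m'-b\cdot m+f(a,b),\\
\hat T(u+\xi)&=Tu+\chi(u)+\cT\xi.
\end{split}
\end{equation}
Conversely, let $(f,\chi)\in\fC^2$ be arbitrary, and let $E_{f,\chi}$ denote the data \eqref{eq:E}. The graph of $\hat T$ is
\begin{equation}\label{eq:G}
\hat G=\{\gamma u+m\mid u\in V,\ m\in M,\ q(m)=\chi(u)\}.
\end{equation}
By Proposition \ref{pro:graph}(i), $E_{f,\chi}$ is an extension exactly when the bracket is a Lie bracket and $\hat G$ is closed under it. It then induces the given representation.

Since $M$ is a module, the Jacobi identity holds whenever an argument lies in $M$. For $a,b,c\in L$, the cyclic sum of $[a,[b,c]]$ in $E$ is $\dM f(a,b,c)$. So the first condition is $\dM f=0$. The bracket of two elements $\gamma u+m$ and $\gamma v+m'$ of $\hat G$ is
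\[
\gamma[u,v]_T+\big(\gamma u\cdot m'-\gamma v\cdot m+f(\gamma u,\gamma v)\big).
\]
By \eqref{eq:key} and \eqref{eq:G}, it lies in $\hat G$ if and only if
\[
\sigma(u)\chi(v)-\sigma(v)\chi(u)+\Phi f(u,v)=\chi([u,v]_T).
\]
So the second condition is $\dM\chi+\Phi f=0$. By \eqref{eq:cone}, the two together say that $\cD_R(f,\chi)=0$.

An isomorphism of extensions $E_{f,\chi}\to E_{f',\chi'}$ is precisely a map
\[
a+m\longmapsto a+m+Na,\qquad N\in\Hom(\g,\h)\oplus\Hom(V,W)=\fC^1,
\]
that preserves brackets and carries graph into graph. By \eqref{eq:E}, it preserves brackets if and only if $f-f'=\dM N$. By \eqref{eq:G}, it carries graph into graph if and only if $\chi+\Phi N=\chi'$. These equations say that $(f,\chi)-(f',\chi')=\cD_RN$. Hence $[(f,\chi)]\mapsto[E_{f,\chi}]$ is a well-defined bijection.
\end{proof}

\section{Skeletal relative Rota-Baxter Lie 2-algebras and 3-cocycles}\label{sec:two}

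In this section, we consider the relative Rota-Baxter Lie 2-algebras of \cite{Sh,JS} whose differentials vanish. We use the correspondence of \cite{JS} and match the axioms one by one, which proves both directions at once. The symbol $\cyc$ denotes a sum over the cyclic permutations of $x,y,z$ or of $v_1,v_2,v_3$.

\begin{defi}
A {\bf skeletal relative Rota-Baxter Lie 2-algebra} consists of vector spaces $\g_0,\g_1,V_0,V_1$ and linear maps
\begin{gather*}
\fl_2:\wedge^2\g_0\to\g_0,\qquad\fl_2:\g_0\otimes\g_1\to\g_1,\qquad\fl_3:\wedge^3\g_0\to\g_1,\\
\rho_0:\g_0\to\gl(V_0)\oplus\gl(V_1),\quad\rho_1:\g_1\to\Hom(V_0,V_1),\quad\rho_2:\wedge^2\g_0\to\Hom(V_0,V_1),\\
T_0:V_0\to\g_0,\qquad T_1:V_1\to\g_1,\qquad T_2:\wedge^2V_0\to\g_1.
\end{gather*}
Write $\fl_2(\alpha,x)=-\fl_2(x,\alpha)$ and $[u,v]_{T_0}=\rho_0(T_0u)v-\rho_0(T_0v)u$. For $x,y,z,x_i\in\g_0$, $\alpha\in\g_1$, $u,v,v_i\in V_0$ and $\xi\in V_1$, we require that $\fl_2$ satisfy the Jacobi identity on $(x,y,z)$ and on $(x,y,\alpha)$, and that
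\begin{gather}
\rho_0(\fl_2(x,y))=[\rho_0(x),\rho_0(y)],\qquad\rho_1(\fl_2(x,\alpha))=[\rho_0(x),\rho_1(\alpha)],\label{eq:S1}\\
\fl_2(T_0u,T_0v)=T_0[u,v]_{T_0},\qquad\fl_2(T_1\xi,T_0v)=T_1\big(\rho_1(T_1\xi)v-\rho_0(T_0v)\xi\big),\label{eq:S2}\\
\begin{split}
&\sum_i(-1)^{i+1}\fl_2(x_i,\fl_3(x_1,\dots,\hat x_i,\dots,x_4))\\
&\quad+\sum_{i<j}(-1)^{i+j}\fl_3(\fl_2(x_i,x_j),x_1,\dots,\hat x_i,\dots,\hat x_j,\dots,x_4)=0,
\end{split}\label{eq:S3}\\
\cyc\Big(\rho_2(\fl_2(x,y),z)-[\rho_0(x),\rho_2(y,z)]\Big)+\rho_1(\fl_3(x,y,z))=0,\label{eq:S4}\\
\begin{split}
&\cyc\Big(\fl_2(T_0v_1,T_2(v_2,v_3))+T_1\rho_1(T_2(v_2,v_3))v_1+T_2(v_3,[v_1,v_2]_{T_0})\Big)\\
&\quad+\fl_3(T_0v_1,T_0v_2,T_0v_3)+\cyc T_1\rho_2(T_0v_2,T_0v_3)v_1=0.
\end{split}\label{eq:S5}
\end{gather}
\end{defi}

\begin{thm}\label{thm:two}
Skeletal relative Rota-Baxter Lie $2$-algebras correspond bijectively to triples formed by a relative Rota-Baxter Lie algebra, a representation of it, and a $3$-cocycle with coefficients in that representation.
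\end{thm}

\begin{proof}
Put $(\g,\h,V,W,T,\cT)=(\g_0,\g_1,V_0,V_1,T_0,T_1)$ and
\begin{gather*}
[x,y]=\fl_2(x,y),\quad\rho_\h(x)\alpha=\fl_2(x,\alpha),\quad(\rho,\rho_W)=\rho_0,\quad\mu(u)\alpha=-\rho_1(\alpha)u,\\
f_\h=\fl_3,\qquad f_W(x,y,u)=-\rho_2(x,y)u,\qquad\theta=-T_2.
\end{gather*}
This is a bijection between the two kinds of data before any axioms are imposed. The two Jacobi identities and the first equation of \eqref{eq:S1} say that $\g$ is a Lie algebra with representations $\rho_\h,\rho,\rho_W$. The second equation of \eqref{eq:S1} is \eqref{eq:rep1}, and the equations \eqref{eq:S2} are \eqref{eq:RB} and \eqref{eq:rep2}.

Three axioms remain. The left side of \eqref{eq:S3} is $\dM f(x_1,\dots,x_4)$. The left side of \eqref{eq:S4}, applied to $u$, is
\[
\cyc\Big(-f_W([x,y],z,u)+\rho_W(x)f_W(y,z,u)-f_W(y,z,\rho(x)u)\Big)-\mu(u)f_\h(x,y,z),
\]
which is $\dM f(x,y,z,u)$. The first line of \eqref{eq:S5} is
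\[
\cyc\Big(-\sigma(v_1)\theta(v_2,v_3)+\theta([v_1,v_2]_T,v_3)\Big)=-\dM\theta(v_1,v_2,v_3),
\]
and the terms on its second line add up to $\Phi f(v_1,v_2,v_3)$. So these three axioms are equivalent to $\dM f=0$ and $\dM\theta-\Phi f=0$. By \eqref{eq:cone}, this means $\cD_R(f,\theta)=0$.
\end{proof}

\section{Cohomologies of Rota-Baxter Lie algebras}\label{sec:RB}

In this section, extension of scalars takes the place of the grading. In weight $0$ we recover the three theorems of \cite[Section 6]{JS}. The first two hold in every weight \cite{Das}, and our argument gives this at no extra cost.

\begin{defi}
A {\bf Rota-Baxter Lie algebra of weight $\lambda\in\mathbf k$} is a Lie algebra $\g$ with a linear map $T:\g\to\g$ such that $[Tx,Ty]=T[x,y]_T$, where now
\[
[x,y]_T=[Tx,y]+[x,Ty]+\lambda[x,y].
\]
A {\bf representation} of it is a $\g$-module $W$ with a linear map $\cT:W\to W$ such that
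\[
Tx\cdot\cT w=\cT(Tx\cdot w+x\cdot\cT w+\lambda x\cdot w),\qquad\forall x\in\g,\ w\in W.
\]
\end{defi}

Let $A=\mathbf k[\epsilon]/(\epsilon^2-\lambda\epsilon)$, and put
\[
L=A\otimes\g,\qquad M=A\otimes W,\qquad\gamma x=Tx+\epsilon x,\qquad q(w+\epsilon w')=w-\cT w'.
\]
We regard $L$ as a Lie algebra over $\mathbf k$ and $M$ as an $L$-module. We have
\begin{align*}
[\gamma x,\gamma y]&=[Tx,Ty]+\epsilon[x,y]_T,\\
\gamma x\cdot(\cT w+\epsilon w)&=Tx\cdot\cT w+\epsilon(Tx\cdot w+x\cdot\cT w+\lambda x\cdot w).
\end{align*}
So the two axioms again say that $G=\gamma(\g)$ is a subalgebra and that $G\cdot\ker q\subset\ker q$. Hence $\g_T=(\g,[\cdot,\cdot]_T)$ is a Lie algebra acting on $W$ by $\sigma(x)w=Tx\cdot w-\cT(x\cdot w)$, and \eqref{eq:key} and \eqref{eq:chain} hold.

For $f\in C^n(\g,W)$, let $f_A\in C^n(L,M)$ be its $A$-multilinear extension. Then $\dM f_A=(\dM f)_A$, because both sides are $A$-multilinear and agree on $\g$. Since $\epsilon^k=\lambda^{k-1}\epsilon$ for $k\ge1$,
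\[
\Phi f_A(x_1,\dots,x_n)=f(Tx_1,\dots,Tx_n)-\sum_{\emptyset\ne I\subset\{1,\dots,n\}}\lambda^{|I|-1}\cT f(x_1^I,\dots,x_n^I),
\]
where $x_i^I=x_i$ for $i\in I$ and $x_i^I=Tx_i$ otherwise. This is the map used in \cite{Das}, now exhibited as a composite of two cochain maps.

Put $\fC^0_\RB=0$, $\fC^1_\RB=C^1(\g,W)$ and $\fC^n_\RB=C^n(\g,W)\oplus C^{n-1}(\g_T,W)$ for $n\ge2$. On $\fC^n_\RB$ define
\[
\cD_\RB(f,\theta)=\big(\dM f,\ \dM\theta+(-1)^n\Phi f_A\big).
\]
For $\lambda=0$ this is the operator of \cite[Section 6]{JS}.

An {\bf abelian extension} of $(\g,T)$ by $(W,\cT)$ is an exact sequence of Lie algebras $0\to W\to\hat\g\to\g\to0$ with $W$ abelian, together with a Rota-Baxter operator $\hat T$ of weight $\lambda$ on $\hat\g$ that restricts to $\cT$ and induces $T$. Isomorphisms are defined as before. A {\bf skeletal Rota-Baxter Lie 2-algebra} is a skeletal relative one whose representation is the adjoint one, namely $V_i=\g_i$ and
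\[
\rho_0(x)=\fl_2(x,\cdot),\qquad\rho_1(\alpha)=\fl_2(\alpha,\cdot),\qquad\rho_2(x,y)=-\fl_3(x,y,\cdot).
\]

\begin{thm}
\begin{enumerate}
\item[\rm(i)] $\cD_\RB\circ\cD_\RB=0$.
\item[\rm(ii)] Every abelian extension of $(\g,T)$ by $(W,\cT)$ induces a representation. The isomorphism classes of extensions that induce a given representation are in bijection with $H^2(\fC^\bullet_\RB,\cD_\RB)$.
\item[\rm(iii)] Skeletal Rota-Baxter Lie $2$-algebras correspond bijectively to triples formed by a Rota-Baxter Lie algebra of weight $0$, a representation of it, and a $3$-cocycle of $\cD_\RB$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The map $f\mapsto\Phi f_A$ commutes with $\dM$, so the last line of the proof of Theorem \ref{thm:main} applies.

(ii) Take $E=A\otimes\hat\g$ and $\hat G=\{\hat Tz+\epsilon z\mid z\in\hat\g\}$. As before, $\hat G$ projects onto $G$ and has $\hat G\cap M=\ker q$ as an ideal. So the $\g$-module $W$, together with $\cT$, is a representation. After a linear splitting $\hat\g=\g\oplus W$, the bracket and the operator are described by a pair $(f,\chi)\in\fC^2_\RB$. The bracket of $E$ is that of \eqref{eq:E} with $f_A$ in place of $f$, and $\hat G$ is given by \eqref{eq:G}. The candidates for isomorphisms are the maps $x+w\mapsto x+w+Nx$ with $N\in\fC^1_\RB$, which extend to $a+m\mapsto a+m+N_Aa$.

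The computations in the proof of Theorem \ref{thm:ext} use only these formulas and \eqref{eq:key}. They show that $(f,\chi)$ defines an extension exactly when $\dM f=0$ and $\dM\chi+\Phi f_A=0$, and that $N$ defines an isomorphism exactly when $(f-f',\chi-\chi')=(\dM N,-\Phi N_A)=\cD_\RB N$.

(iii) Under Theorem \ref{thm:two}, the adjoint condition becomes $V=\g$, $\h=W$, $\rho=\mathrm{ad}$, $\rho_\h=\rho_W=\mu$ and $f_\h=f_W=\fl_3$. In this case, $L$, $M$, $\gamma$ and $q$ of Section \ref{sec:rep} are those of the present section with $\lambda=0$, and the homogeneous cochain $(\fl_3,\fl_3)$ is $(\fl_3)_A$. By \eqref{eq:cone}, $\cD_R((\fl_3)_A,\theta)=0$ if and only if $\cD_\RB(\fl_3,\theta)=0$.
\end{proof}

\end{document}
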